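# Optimal Volume Improvement for the Single Scale Renormalization Group Map of Two Dimensional Fermion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that, at scale $j$, the two point function and the non-ladder part of the four point function are smaller than power counting predicts by a factor $\mathfrak l$, the length of the sectors. For the longest sectors, $\mathfrak l\approx M^{-j/2}$. We find the best possible factor for strictly convex Fermi curves and all admissible sector lengths. It is $\min\{\mathfrak l,jM^{-j}\}$ when the covariance of the later scales is regular, and $\min\{\mathfrak l,\sqrt{\mathfrak lM^{-j}}+jM^{-j}\}$ in general. The two point estimate holds in the original norm. The four point estimate holds in a refined norm, which the renormalization group map reproduces, and we show that a refinement is unavoidable.

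## I. Introduction

Theorem XV.3 of [FKTo3] controls one renormalization group step for a weakly coupled fermion system in two dimensions at temperature zero. It contains three estimates. The first says that a sectorized norm $N_j$ of the effective interaction changes little. The other two improve on power counting, by the sector length $\mathfrak l$, for the two point function and for the four point function minus its ladders.

For individual graphs more is known. Put $\epsilon=M^{-j}$. On a strictly convex Fermi curve, two overlapping loops gain a factor $j\epsilon$ [FST2, FST3]. We ask whether the sum of all graphs gains this factor in the sectorized norms. The answer is given by the following table, in which every entry is optimal up to a constant (Theorems V.1 and VI.1).

| | arbitrary later scales | regular later scales |
|---|---|---|
| two point function, norm $N_j$ | $\min\{\mathfrak l,\sqrt{\mathfrak l\epsilon}+j\epsilon\}$ | $\min\{\mathfrak l,j\epsilon\}$ |
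| four point function, norm $N_j^\sharp$ | $\min\{\mathfrak l,\sqrt{\mathfrak l\epsilon}+j\epsilon\}$ | $\min\{\mathfrak l,j\epsilon\}$ |
| four point function, norm $N_j$ | $\mathfrak l$ | $\mathfrak l$ |

The norm $N_j^\sharp$ is introduced in Definition II.2. It is equivalent to $N_j$ on quartic interactions. "Regular" means that the later scales obey the usual single scale $L^1$ bound (Lemma IV.2). For the longest sectors, the factor $M^{-j/2}$ of [FKTo3] becomes $M^{-3j/4}$ in general and $jM^{-j}$ in the regular case.

Sectors originate in [FMRT], and the nonperturbative treatment of overlapping loops used in [FKTo3] is that of [FKTr2]. One can make $\mathfrak l$ smaller by shortening the sectors, but this changes the norm in the hypothesis. The zero temperature construction [FKTf2] uses $\mathfrak l=M^{-\aleph j}$ with $\frac12<\aleph<\frac23$. In [DR] and [BGM], bounds on the self-energy are improved by subdividing some of the sectors, and [BGM] reaches the rate $jM^{-j}$ for the Hubbard model. Those results require the coupling constant times $j$ to be small. Here the interaction is a general one, of a size independent of $j$.

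The additional gain comes from position space. A sectorized propagator is concentrated on a tube, and tubes with different directions have a small intersection, as in Córdoba's work [C]. We use this in Salmhofer's Wick ordered flow equation [S], where only two vertices occur at a time. The a priori bound needed along the flow is taken from [FKTr1].

We treat a single scale in dimension two. The behaviour of $N_j^\sharp$ under a change of sectorization is not addressed.

## II. Sectorized Norms

We use the setting of [FKTo3]. The dispersion relation $e(\mathbf k)$ is at least $C^5$. We assume that its zero set $F$ is one closed curve on which neither $\nabla e$ nor the curvature vanishes. The curvature condition is not made in [FKTo3]; without it there is no improvement (Remark VI.2).

Fix a large $M$, a scale $j\ge2$, and a sectorization $\Sigma$ of length $\mathfrak l$, with
$$\epsilon=M^{-j},\qquad M^{3/2}\epsilon\le\mathfrak l\le\sqrt{M\epsilon}.$$
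Constants may depend on $e$, $M$ and the cutoff functions, but not on $j$, $\Sigma$, or the parameters and kernels below.

The scale functions are $\nu^{(\ge j)}=\varphi_0(M^{2j-1}|ik_0-e|^2)$ and $\nu^{(j)}=\nu^{(\ge j)}-\nu^{(\ge j+1)}$. Here $\varphi_0$ is one on $[-1,1]$ and vanishes outside $[-2,2]$. A sector $s$ lies over an arc of $F$ of length $\mathfrak l$, which overlaps each of its two neighbours in length at most $\mathfrak l/8$. Its extension $\tilde s$ consists of the momenta over this arc with $|ik_0-e|\le\sqrt2M\epsilon$. The functions $\chi_s\ge0$ are supported in $\tilde s$ and sum to one on the support of $\nu^{(\ge j)}$. Their Fourier transforms have bounded $L^1$ norms.

A kernel $\varphi\in\mathcal F_0(n;\Sigma)$ has $n$ legs $(\xi_i,s_i)$, where $\xi_i$ consists of a point of $\mathbb R^3$, a spin and a particle/hole index. The momentum of leg $i$ lies in $\tilde s_i$. All kernels are translation invariant, spin independent and particle number conserving. For $\mathbf s\in\Sigma^n$,
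$$\|\varphi(\mathbf s)\|_{1,\infty}=\sum_{\delta\in\mathbb N_0^3}\frac{t^\delta}{\delta!}\max_{\mathcal D}\max_i\sup_{\xi_i}\int|\mathcal D\varphi(\mathbf s)|\prod_{i'\ne i}d\xi_{i'},$$
where $\mathcal D$ runs over products of coordinate differences of multidegree $\delta$. Inequalities and maxima of formal power series in $t$ are taken coefficientwise. The subscript $0$ denotes the constant coefficient.

**Definition II.1.** Let $1\le p\le n$ and $h\in\mathbb N$. Choose $p$ legs of $\varphi$. Fix the sector of one of them, the *root*, and restrict each of the other $p-1$ to its own set of at most $h$ sectors. Sum $\|\varphi(\mathbf s)\|_{1,\infty}$ over all $\mathbf s$ that obey these restrictions. The maximum over all choices is denoted $|\varphi|_{p,h}$. For $p>n$ we set $|\varphi|_{p,h}=0$.

Thus $|\varphi|_{p,1}$ is the seminorm $|\varphi|_{p,\Sigma}$ of [FKTo3]. Fix weights $\rho_{m;n}$ obeying (XV.1) of that paper and write $\rho_n=\rho_{0;n}$. We use only
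$$\rho_n\le\rho_{n'}\ \ (n\le n'),\qquad \rho_{n+n'-2}\le\rho_n\rho_{n'}.\tag{II.1}$$

**Definition II.2.** Put $h_*=j\epsilon/\mathfrak l^2$. For $\varphi\in\mathcal F_0(n;\Sigma)$ set
$$|\varphi|_\Sigma=\rho_n\sum_{p=1,3,5}\frac{|\varphi|_{p,1}}{\mathfrak l^{(p-1)/2}},\qquad
|\varphi|^\sharp=\rho_n\max_{h=1\text{ or }h\ge h_*}\ \sum_{p=1,3,5,7}\frac{|\varphi|_{p,h}}{(h\mathfrak l)^{(p-1)/2}}.$$
Let $w(\phi,\psi)$ be a sectorized Grassmann function with antisymmetric kernels $w_{m,n}$, of degree $m$ in the sources $\phi$ and degree $n$ in $\psi$. Its norm in [FKTo3, Definition XV.1] is
$$N_j(w;\alpha)=\frac{M^{2j}}{\mathfrak l}\,\mathfrak e_j(X)\sum_{m,n}\alpha^n\mathsf b^n|w_{m,n}|_\Sigma,\qquad \mathsf b=\sqrt{B\mathfrak l\epsilon}.$$
Here $B$ is a constant, and $\mathfrak e_j(X)=\mathfrak c_j/(1-M^jX)\ge1$, where $\mathfrak c_j$ has coefficients $M^{j|\delta|}$ up to a fixed order and $\infty$ beyond it. The form of the terms with $m\ne0$ will play no role. We define $N_j^\sharp\ge N_j$ by replacing $|w_{0,n}|_\Sigma$ with $|w_{0,n}|^\sharp$.

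The following are the assumptions of Theorem XV.3 of [FKTo3], apart from the size of $w$.

**Hypothesis II.3.** The antisymmetric kernels $u,v\in\mathcal F_0(2;\Sigma)$ obey $|\check u|,|\check v|\le\frac12|ik_0-e|$. For some $\mu,\Lambda>0$ we have $|u|_{1,\Sigma}\le\mu(\Lambda+X)\mathfrak e_j(X)$ and $(1+\mu)(\Lambda+X_0)\le\tau_0\epsilon$. The covariances are
$$C=\frac{\nu^{(j)}}{ik_0-e-\check u},\qquad D=\frac{\nu^{(\ge j+1)}}{ik_0-e-\check v}.$$
The interaction $w$ is even and $w_{0,2}=0$.

A covariance $S(k)$ acts between legs in sectors $s,s'$ through the Fourier transform of $\chi_s^+S\chi_{s'}^+$, where $\chi_s^+$ is the sum of $\chi_q$ over $s$ and its two neighbours. We call this function a *line* and denote it again by $S$. It vanishes unless $s,s'$ are at most three steps apart, which we write $s\approx s'$. By (XV.2) of [FKTo3], each line $C$ obeys
$$\sum_\delta\frac{t^\delta}{\delta!}\int|x^\delta C(x)|\,dx\le\mathfrak c:=\mathrm{const}\,M^j\mathfrak e_j(X).\tag{II.2}$$

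With $\Omega_S(W)(\psi)=\log\frac1Z\int e^{W(\psi+\zeta)}d\mu_S(\zeta)$, the new interaction $w'$ is defined by
$${:}w'{:}_D=\tfrac12\phi JCJ\phi+\Omega_C({:}w{:}_{C+D})(\phi,\psi+CJ\phi),$$
where $J$ exchanges particles and holes. Let $\circ$ join the last two legs of one four legged kernel to the first two of the next. Let $L_\ell$ be the ladder with $\ell+1$ rungs $w_{0,4}$, joined by the bubble $C\otimes C+C\otimes D+D\otimes C$, and put
$$R=w'_{0,4}-w_{0,4}-\tfrac14\sum_{\ell\ge1}(-1)^\ell12^{\ell+1}\,\mathrm{Ant}\,L_\ell .$$

We use two published results.

**Theorem II.4** ([FKTo3, Theorem XV.3]). *There are constants such that, under Hypothesis II.3, if $\alpha\ge\alpha_0$ and $N=N_j(w;64\alpha)$ obeys $N_0\le\mathrm{const}_0\,\alpha$, then*
$$N_j\big(w'-\tfrac12\phi JCJ\phi-w;\alpha\big)\le\frac{\mathrm{const}}{\alpha}\frac{N}{1-\frac{\mathrm{const}}\alpha N},\tag{II.3}$$
$$|w'_{0,2}|_{1,\Sigma}\le\frac{\mathrm{const}}{\alpha^8\rho_2}\frac{\mathfrak l}{M^j}\frac{N^2}{1-\frac{\mathrm{const}}\alpha N},\qquad
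|R|_{3,\Sigma}\le\frac{\mathrm{const}}{\alpha^{10}\rho_4}\,\mathfrak l\,\frac{N^2}{1-\frac{\mathrm{const}}\alpha N}.$$

**Theorem II.5** ([FKTr1, Theorem IV.1]). *Let $\|\cdot\|$ be a family of permutation invariant seminorms. Let $\mathfrak c$ be a contraction bound for $S$, and let $\frac12\mathsf b$ be an integral bound for $S$ and $S'$, in the sense of* [FKTr1, Definition II.25]. *Put $\mathcal N(W;\alpha)=\mathfrak c\,\mathsf b^{-2}\sum_n\alpha^n\mathsf b^n\|W_n\|$. If $W$ is even, $\alpha\ge2$ and $\mathcal N(W;32\alpha)_0<\alpha^2$, then the function $W'$ given by ${:}W'{:}_{S'}=\Omega_S({:}W{:}_{S+S'})$ is analytic in $W$, and*
$$\mathcal N(W'-W;\alpha)\le\frac1{2\alpha^2}\,\frac{\mathcal N(W;32\alpha)^2}{1-\alpha^{-2}\mathcal N(W;32\alpha)}.$$

Here a contraction bound says that joining $\varphi$ to $\varphi'$ by one line gives a kernel of seminorm at most $\mathfrak c\|\varphi\|\|\varphi'\|$. An integral bound controls the Gaussian integral over some of the legs of a single kernel.

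**Lemma II.6.** *Let $0\le\tau\le1$ and $D_\tau=D+(1-\tau)C$. If the constant in $\mathfrak c$ is large enough, the contraction and integral bounds of Theorem II.5 hold for $S=\tau C$ and $S'=D_\tau$, both for $|\cdot|_\Sigma$ and for $|\cdot|^\sharp$.*

**Proof.** Both covariances are bounded by $2\nu^{(\ge j)}/|ik_0-e|$. The proof of [FKTo3, Proposition XII.16.ii] bounds the integrated kernel pointwise, by a constant to the power of the number of integrated legs, times the sum and integral of $|\varphi|$ over those legs. Its conclusion therefore holds, with the same constant, for every $|\cdot|_{p,h}$. With (II.1), this gives the integral bound as in [FKTo3, Lemma XV.5].

Let $\gamma$ be obtained by joining $\varphi$ and $\varphi'$ with a line $C$. By (II.2) and [FKTo1, Lemma II.7],
$$\|\gamma(\mathbf s,\mathbf s')\|_{1,\infty}\le\mathrm{const}\,\mathfrak c\sum_{q\approx q'}\|\varphi(\mathbf s,q)\|_{1,\infty}\|\varphi'(q',\mathbf s')\|_{1,\infty}.$$
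We claim that, for odd $p$,
$$|\gamma|_{p,h}\le\mathrm{const}\,\mathfrak c\sum_{\substack{p_1+p_2=p+1\\ p_1,p_2\text{ odd}}}|\varphi|_{p_1,h}|\varphi'|_{p_2,h}.\tag{II.4}$$
Say the root belongs to $\varphi$. Let $i$ further legs of $\varphi$ and $i'$ legs of $\varphi'$ be restricted, so that $i+i'=p-1$. Let $f(q)$ and $f'(q)$ be the restricted sums for $\varphi$ and $\varphi'$ with $q$ fixed. It suffices to treat one coefficient of each at a time.

If $i,i'$ are even, then $\sum_qf(q)\le|\varphi|_{i+1,h}$ and $f'(q)\le\mathrm{const}|\varphi'|_{i'+1,h}$, as required.

If they are odd, put $A=\mathrm{const}|\varphi'|_{i',h}$. Taking the contracted leg as root and dropping one restriction gives $f'(q)\le A$. Taking a restricted leg as root, with $h$ possible sectors, gives $\sum_qf'(q)\le hA$. Hence
$$\sum_qf(q)f'(q)\le A\max_{|E|\le h}\sum_{q\in E}f(q)\le A\,|\varphi|_{i+2,h}.$$
This proves (II.4), which together with (II.1) gives the contraction bounds. ∎

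## III. Counting Sectors

Call four sectors *allowed* if their extensions contain momenta of which two have the same sum as the other two. A four legged kernel vanishes on all other quadruples. For a tuple $\mathbf s$ of sectors, let $\angle\mathbf s\in[0,\frac\pi2]$ be the largest angle between the normal lines to $F$ at their centres. Since the curvature does not vanish, at most $\mathrm{const}(1+\beta/\mathfrak l)$ sectors have normals within an angle $\beta$ of a given line.

The next lemma is a variant of the counting lemmas of [FMRT, FKTo4]. The critical points in its proof are those that govern the two loop volume in [FST2].

**Lemma III.1.** *For allowed quadruples the following hold.*

i) *Three of the sectors determine the fourth, up to a bounded number of choices.*

ii) *If one sector is fixed and two others are each restricted to a set of $h$ sectors, there are at most $\mathrm{const}(h+h_*)$ quadruples.*

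iii) $\angle(s_0,s_1,s_2,s_3)\le\mathrm{const}\big(\angle(s_1,s_2,s_3)+\mathfrak l\big)$.

**Proof.** Part (i) holds because each $\tilde s$ has diameter $O(\mathfrak l)$.

For $\mathbf p\in F$, let $\bar{\mathbf p}$ be the other point of $F$ with a parallel tangent. A line meets $F$ at most twice, so $2\mathbf p-\bar{\mathbf p}\notin F$. By compactness, its distance from $F$ is bounded below.

In (iii), let $\beta$ be the bracket on the right. The spatial momenta in $s_1,s_2,s_3$ are within $O(\beta)$ of $\mathbf p$ or $\bar{\mathbf p}$, for some $\mathbf p$. The one in $s_0$ is then within $O(\beta)$ of $\mathbf p$, $\bar{\mathbf p}$, $2\mathbf p-\bar{\mathbf p}$ or $2\bar{\mathbf p}-\mathbf p$. The last two cases force $\beta$ to be bounded below. This proves (iii).

For (ii), parametrize $F$ by arc length as $\mathbf p(\theta)$, with period $\ell_F$. Let $\theta_0$ belong to the fixed sector, and let $\theta_1,\theta_2$ belong to the two momenta on the other side of the conservation law. Put
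$$\mathbf p_3=\mathbf p(\theta_1)+\mathbf p(\theta_2)-\mathbf p(\theta_0),\qquad g=e(\mathbf p_3).$$
An allowed quadruple contains parameters with $|g|\le\mathrm{const}\,\epsilon$. Since $g$ vanishes for $\theta_1=\theta_0$ and for $\theta_2=\theta_0$,
$$g=G_1G_2G_3,\qquad G_i=\sin\frac{\pi(\theta_i-\theta_0)}{\ell_F}\quad(i=1,2),\tag{III.1}$$
with $G_3$ of class $C^3$.

Suppose that $g$ and its gradient in $(\theta_1,\theta_2)$ vanish. Then $\mathbf p(\theta_1),\mathbf p(\theta_2),\mathbf p_3$ have parallel tangents. Since $2\mathbf p-\bar{\mathbf p}\notin F$, the point $(\theta_1,\theta_2)$ is one of $(\theta_0,\theta_0)$, $(\theta_0,\bar\theta_0)$, $(\bar\theta_0,\theta_0)$, where $\bar\theta_0$ is the parameter of $\bar{\mathbf p}(\theta_0)$. At these points
$$\partial_1\partial_2g=\mathbf p'(\theta_1)\cdot\nabla^2e(\mathbf p_3)\,\mathbf p'(\theta_2)\ne0,$$
because the curvature is not zero. Consequently the three $G_i$ have no common zero, each has nonzero gradient on its zero set, and any two that vanish at the same point have independent gradients there. By compactness all this is uniform in $\theta_0$. In particular, $\{|g|\le\mathrm{const}\,\epsilon\}$ has area at most $\mathrm{const}\,\epsilon\log\frac1\epsilon$.

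Now put $\theta_0$ at the centre of its sector. The pairs of sectors for $(\theta_1,\theta_2)$ are cells of side $\mathfrak l$ with bounded overlap. Consider a cell that comes from an allowed quadruple, and the parameters that witness this.

Suppose all three $|G_i|$ exceed a large multiple of $\mathfrak l$ at these parameters. Then each varies by a bounded factor when the parameters move by $O(\mathfrak l)$, so the whole cell lies in $\{|g|\le\mathrm{const}\,\epsilon\}$. There are at most $\mathrm{const}\,h_*$ such cells.

Otherwise the cell is within $O(\mathfrak l)$ of one of the curves $G_i=0$. Traverse such a curve with unit speed. The velocity of $\mathbf p_3$ is the sum of the velocities of $\mathbf p(\theta_1)$ and $\mathbf p(\theta_2)$, so at least two of these three points have speed bounded below. Cut the curve into a bounded number of arcs, on each of which the same two do. One of those two is restricted to $h$ sectors, so each arc contributes at most $\mathrm{const}\,h$ cells. Part (i) completes the count. ∎

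**Corollary III.2.** *If $w_{0,n}=0$ for $n>4$, then $N_j^\sharp(w;\alpha)\le\mathrm{const}\,N_j(w;\alpha)$.*

**Proof.** By Lemma III.1.ii, $|w_{0,4}|_{3,h}\le\mathrm{const}\,h\,|w_{0,4}|_{3,1}$ for $h\ge h_*$. ∎

## IV. Bounds for Sectorized Propagators

Let $\|g\|_{\rm loc}$ be the supremum of $\int_Q|g|$ over cubes $Q\subset\mathbb R^3$ of side $M^j$. Define
$$K=1+\epsilon\max\|D\|_{\rm loc},\qquad
\omega(\beta)=\min\Big\{1,\ \sqrt{\frac{\epsilon}{\mathfrak l\beta}},\ \frac{K\epsilon}{\mathfrak l\beta}\Big\},$$
where the maximum is over all lines $D$.

Let $\mathbf n_s,\mathbf t_s$ be the unit normal and tangent at the centre of $s$. Call a function *adapted to $s$* if its Fourier transform is supported in a translate of the box
$$|k_0|,\ |\mathbf k\cdot\mathbf n_s|\le\mathrm{const}\,\epsilon,\qquad|\mathbf k\cdot\mathbf t_s|\le\mathrm{const}\,\mathfrak l .$$
Since $\mathfrak l^2\le M\epsilon$, every line with an end in $s$ is adapted to $s$. An adapted function $g$ is reproduced by convolution with the Fourier transform of a smooth cutoff for the box. Hence
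$$|g|\le\Phi_s*|g|,\qquad
\Phi_s(x)=\frac{\mathrm{const}\,\epsilon^2\mathfrak l}{(1+\epsilon|x_0|+\epsilon|\mathbf x\cdot\mathbf n_s|+\mathfrak l|\mathbf x\cdot\mathbf t_s|)^{10}}.\tag{IV.1}$$

**Lemma IV.1.** *Let $g$ be a line $y_1C+y_2D$, with $0\le y_1,y_2\le1$, that has an end in $s'$. Then $\|g\|_\infty\le\mathrm{const}\,\mathfrak l\epsilon$. If $f$ is adapted to $s$, then*
$$\sup_a\int|f(x)|\,|g(x+a)|\,dx\le\mathrm{const}\,\mathfrak l\epsilon\ \omega\big(\angle(s,s')\big)\,\|f\|_1.$$

**Proof.** The Fourier transform $\hat g$ is supported in a bounded number of sectors and is bounded by $2/|ik_0-e|$. So $\|\hat g\|_1\le\mathrm{const}\,\mathfrak l\epsilon$, which is the first claim. By (IV.1), it remains to bound $\Phi_s*|g|$.

Put $\beta=\angle(s,s')$. We have
$$\Phi_s(x)\le\frac{\mathrm{const}\,\epsilon^2\mathfrak l\ \Psi_s(x)}{(1+\epsilon|x|)^4},\qquad
\Psi_s(x)=\big[(1+\epsilon|x_0|)(1+\epsilon|\mathbf x\cdot\mathbf n_s|)(1+\mathfrak l|\mathbf x\cdot\mathbf t_s|)\big]^{-2}.$$
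The convolution $\Psi_s*\Psi_{s'}$ is at most $\|\Psi_s\|_1\le\mathrm{const}/(\epsilon^2\mathfrak l)$. Using $\mathbf x\cdot\mathbf t_s$ and $\mathbf x\cdot\mathbf t_{s'}$ as coordinates, it is also at most $\mathrm{const}/(\epsilon\mathfrak l^2\beta)$. Therefore
$$\Phi_s*\Phi_{s'}(x)\le\mathrm{const}\,\epsilon^2\mathfrak l\,\frac{\epsilon}{\mathfrak l\beta}\,(1+\epsilon|x|)^{-4}.$$
For any $G$ adapted to $s'$, (IV.1) now gives
$$\Phi_s*|G|\le\mathrm{const}\,\epsilon^2\mathfrak l\,\frac{\epsilon}{\mathfrak l\beta}\,\|G\|_{\rm loc}.\tag{IV.2}$$
By (II.2), $\|g\|_{\rm loc}\le\mathrm{const}\,K/\epsilon$. Taking $G=g$ gives the third entry in $\omega$.

For the second entry, take a Schwartz function $\zeta$ scaled to a cube $Q$, with $|\zeta|\ge1$ on $Q$. The integral of $|\hat g|$ over any ball of radius $\epsilon$ is at most $\mathrm{const}\,\epsilon^2$. Hence
$$\int_Q|g|^2\le\mathrm{const}\,\|\hat\zeta*\hat g\|_\infty\|\hat\zeta*\hat g\|_1\le\mathrm{const}\,\epsilon^{-1}\,\mathfrak l\epsilon .$$
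The function $|g|^2$ is adapted to $s'$. Apply (IV.2) to it, and use $(\Phi_s*|g|)^2\le\mathrm{const}\,\Phi_s*|g|^2$. ∎

**Lemma IV.2 (Regular later scales).** *Suppose that for every $i>j$ there is a sectorization $\Sigma_i$ at scale $i$, of length comparable to $M^{-i/2}$, for which the Fourier transforms of*
$$\chi_q\,\frac{\nu^{(i)}}{ik_0-e-\check v}\,\chi_{q'},\qquad q,q'\in\Sigma_i,$$
*have $L^1$ norms at most $K'M^i$. Then $K\le1+\mathrm{const}\,K'$.*

**Proof.** Apply (IV.1) at scale $i$. The function $\Phi_q$ has length $M^i$ in two directions, so its integral over a cube of side $M^j$ is at most $\mathrm{const}\,M^{2j-2i}$. Each piece therefore has $\|\cdot\|_{\rm loc}\le\mathrm{const}\,K'M^{2j-i}$. At most $\mathrm{const}\,M^{(i-j)/2}$ pieces meet a given sector of $\Sigma$. Multiplication by $\chi_s^+\chi_{s'}^+$ is convolution with a function of bounded $L^1$ norm. Summing over $i$ gives $\|D\|_{\rm loc}\le\mathrm{const}\,K'M^j$. ∎

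By [FKTo3, Lemma XIII.4], the hypothesis holds for $v=0$ with bounded $K'$. More generally, it holds whenever the bound of [FKTo3, Proposition XIII.5.ii] is available at each later scale.

For a kernel with $n$ legs, introduce the normalized quantities
$$\langle\varphi\rangle(\mathbf s)=\mathfrak c\,\mathsf b^{n-2}\rho_n\|\varphi(\mathbf s)\|_{1,\infty},\qquad
[\varphi]_{p,h}=\mathfrak c\,\mathsf b^{n-2}\rho_n|\varphi|_{p,h},\qquad[\varphi]_p=[\varphi]_{p,1}.$$
Clearly $[\varphi]_{p+1}\le[\varphi]_p$. Conservation of momentum gives $[\varphi]_{n-1}\le\mathrm{const}[\varphi]_n$ for $n=2,4$.

Write $\varphi\star_m\varphi'$ for a kernel obtained by joining $m$ legs of $\varphi$ to $m$ legs of $\varphi'$, where the first line is $C$ and the others are as in Lemma IV.1.

**Lemma IV.3.** *Let $\varphi,\varphi'$ have $n_1+m$ and $n_2+m$ legs.*

i) *If $m\le5$, then*
$$\langle\varphi\star_m\varphi'\rangle(\mathbf s,\mathbf s')\le\mathrm{const}\sum_{\substack{\mathbf q,\mathbf q'\in\Sigma^m\\ q_i\approx q_i'}}\omega(\angle\mathbf q)\,\langle\varphi\rangle(\mathbf s,\mathbf q)\,\langle\varphi'\rangle(\mathbf q',\mathbf s').$$

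ii) *If $m\ge5$, $n_2\ge1$, the kernels are antisymmetric, and all lines but the first are $D_\tau$, then*
$$[\varphi\star_m\varphi']_{n_1+n_2}\le\frac{\mathrm{const}^m}{(m-5)!}\,[\varphi]_{n_1+5}\,[\varphi']_{n_2}.$$

**Proof.** i) Fix all sectors. Up to a factor four, the $L^1$–$L^\infty$ norm is the $L^1$ norm modulo translations. Measure the positions in each kernel from its end of the first line, and let $x$ be the difference of these two ends.

Write each coordinate difference in $\mathcal D$ as a sum of a difference within $\varphi$, a component of $x$, and a difference within $\varphi'$. Leibniz's rule then bounds the norm of the result by
$$\mathrm{const}\,\|\varphi(\mathbf s,\mathbf q)\|_{1,\infty}\|\varphi'(\mathbf q',\mathbf s')\|_{1,\infty}\sum_\delta\frac{t^\delta}{\delta!}\sup_{a_2,\dots,a_m}\int|x^\delta C(x)|\prod_{i=2}^m|g_i(x+a_i)|\,dx,$$
where the $g_i$ are the other lines. The function $x^\delta C$ is adapted to $q_1$. If $m\ge2$, some $i$ has $\angle(q_1,q_i)\ge\frac12\angle\mathbf q$. Use the integral estimate of Lemma IV.1 for that line, and the supremum estimate for the rest. By (II.2), the last sum is at most $\mathrm{const}\,\mathfrak c\,\mathsf b^{2m-2}\omega(\angle\mathbf q)$. Finally, $\rho_{n_1+n_2}\le\rho_{n_1+m}\rho_{n_2+m}$ by (II.1).

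ii) By antisymmetry, the product of the last $m-5$ lines may be replaced by their determinant divided by $(m-5)!$. Each entry is an inner product of two vectors in $L^2(\mathbb R^3;\mathbb C^4)$, of squared norm at most $\mathrm{const}\int(\chi_s^+)^2|D_\tau|\le\mathrm{const}\,\mathsf b^2$. Gram's inequality bounds the determinant by $(\mathrm{const}\,\mathsf b^2)^{m-5}$.

Treat the first five lines as in (i), with $\omega\le1$. Sum over all contracted sectors of $\varphi'$. This fixes five contracted sectors of $\varphi$, up to a bounded number of choices. ∎

Put
$$\Theta_0=j\epsilon+\min\{\sqrt{\mathfrak l\epsilon},\,Kj\epsilon\}.$$

**Lemma IV.4.** *Assume that $j\epsilon\le\mathfrak l$.*

i) *For each $s$, the sum of $\omega(\angle\mathbf q)$ over $\mathbf q\in\Sigma^3$ with $(s,\mathbf q)$ allowed is at most $\mathrm{const}\,\Theta_0/\mathfrak l^2$.*

ii) *The sum of $\omega(\angle\mathbf q)$ over allowed $\mathbf q\in\Sigma^4$ is at most $\mathrm{const}\,\Theta_0/\mathfrak l^3$.*

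iii) *If $\varphi$ has six legs, then*
$$\sum_{\mathbf q\in\Sigma^4}\omega(\angle\mathbf q)\langle\varphi\rangle(s,s',\mathbf q)\le\mathrm{const}\,\frac{\Theta_0}{\mathfrak l}\max_{h\ge h_*}\frac{[\varphi]_{5,h}}{(h\mathfrak l)^2}.$$

**Proof.** Let $\beta_*=h_*\mathfrak l=j\epsilon/\mathfrak l$, so that $\mathfrak l/M\le\beta_*\le1$. Suppose a nonnegative weight gives the set $\{\angle\mathbf q\le\beta\}$ mass at most $A\beta$, whenever $\beta_*\le\beta\le\pi$. There are $O(j)$ dyadic values of $\beta$ in this range. So the weighted sum of $\omega(\angle\mathbf q)$ is at most
$$A\beta_*+2A\sum_{\beta=2^i\beta_*\le\pi/2}\beta\,\omega(\beta)\le\mathrm{const}\,A\,\frac{\Theta_0}{\mathfrak l}.\tag{IV.3}$$

In (i), Lemma III.1.iii confines the $q_i$ to a set of $\mathrm{const}\,\beta/\mathfrak l$ sectors when $\angle\mathbf q\le\beta$. By Lemma III.1.ii we may take $A=\mathrm{const}/\mathfrak l$.

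Part (ii) follows by taking $s=q_4$ in (i) and summing over $s$.

For (iii), there are $\mathrm{const}/\beta$ sets, of at most $h=\lceil\mathrm{const}\,\beta/\mathfrak l\rceil\ge h_*$ sectors each, such that every $\mathbf q$ with $\angle\mathbf q\le\beta$ has all its entries in one of them. With $s$ as root, the mass is at most $\mathrm{const}\,\beta^{-1}[\varphi]_{5,h}$. Apply (IV.3) to each coefficient. ∎

## V. Norm Estimates on the Renormalization Group Map

**Theorem V.1.** *There are constants $\mathrm{const},\mathrm{const}_0,\alpha_0,\tau_0$, independent of $j$, $\Sigma$ and the $\rho_{m;n}$, with the following property. Assume Hypothesis II.3, let $\alpha\ge\alpha_0$, and put*
$$\Theta=\min\Big\{\mathfrak l,\ \ jM^{-j}+\min\big\{\sqrt{\mathfrak lM^{-j}},\,KjM^{-j}\big\}\Big\}.$$

i) *If $N=N_j(w;64\alpha)$ obeys $N_0\le\mathrm{const}_0\,\alpha$, then*
$$|w'_{0,2}|_{1,\Sigma}\le\frac{\mathrm{const}}{\alpha^8\rho_2}\,\frac{\Theta}{M^j}\,\frac{N^2}{1-\frac{\mathrm{const}}\alpha N}.\tag{V.1}$$

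ii) *If $N=N_j^\sharp(w;64\alpha)$ obeys $N_0\le\mathrm{const}_0\,\alpha$, then*
$$N_j^\sharp\big(w'-\tfrac12\phi JCJ\phi-w;\alpha\big)\le\frac{\mathrm{const}}\alpha\,\frac{N}{1-\frac{\mathrm{const}}\alpha N},\tag{V.2}$$
$$|R|_{3,\Sigma}\le\frac{\mathrm{const}}{\alpha^{10}\rho_4}\,\Theta\,\frac{N^2}{1-\frac{\mathrm{const}}\alpha N}.\tag{V.3}$$

**Remark V.2.** No bound on $K$ is assumed. By Corollary III.2, for quartic interactions (V.3) holds with $N_j$ in place of $N_j^\sharp$.

The rest of this section proves the theorem. The kernels $w'_{0,n}$ depend only on $w(0,\psi)$. So, except in the proof of (V.2), we set $\phi=0$. For $0\le\tau\le1$ define
$${:}w(\tau){:}_{D_\tau}=\Omega_{\tau C}({:}w{:}_{C+D}),$$
and let $w_n(\tau)$ be its kernels. Then $w(0)=w$ and $w(1)=w'$.

We write $\mathcal M$ for any series of the form $\mathrm{const}\,N/(1-\mathrm{const}\,N/\alpha^2)$, allowing the constants to increase from line to line. For large $\alpha_0$, the series $\mathcal M/(1-\mathrm{const}\,\mathcal M/\alpha^2)$ is again of this form, and so $\mathcal M^2/\alpha^2$ is bounded by such a series.

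Lemma II.6 and Theorem II.5 give, uniformly in $\tau$,
$$[w_n(\tau)]_{p,h}\le\alpha^{-n}(h\mathfrak l)^{(p-1)/2}\mathcal M.\tag{V.4}$$
In part (i) this holds for $p=1,3,5$ and $h=1$. In part (ii) it holds for $p=1,3,5,7$ and all $h$ in Definition II.2.

The Wick ordered flow equation [S] reads, for $n>0$,
$$\partial_\tau w_n=\sum_{m\ge1}\ \sum_{n_1+n_2=n}\pm\frac{m\cdot m!}2\binom{n_1+m}m\binom{n_2+m}m\,\mathrm{Ant}\big(w_{n_1+m}\star_mw_{n_2+m}\big),\tag{V.5}$$
with one line $C$ and $m-1$ lines $D_\tau$. To obtain it, differentiate $\Omega_{\tau C}$. The term that contracts two legs of one vertex cancels against the $\tau$-dependence of the Wick ordering. The other term joins two vertices by a line $C$, and Wick ordering their product adds the lines $D_\tau$. This is an identity at each order in $w$. The estimates below hold uniformly for $\lambda w$, $|\lambda|\le1$, so it holds for the convergent series too.

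For $n_1=n_2=m=2$, the term in (V.5) is
$$-36\,\mathrm{Ant}\big(w_4(\tau)\circ\dot P\circ w_4(\tau)\big),\qquad P=(C+D)^{\otimes2}-D_\tau^{\otimes2},\quad \dot P=C\otimes D_\tau+D_\tau\otimes C.\tag{V.6}$$
The sign is that of the pairing $(3,1'),(4,2')$ in $\psi_3\psi_4\psi_{1'}\psi_{2'}$.

**Lemma V.3.** *Assume $j\epsilon\le\mathfrak l$. Let $E_n$ be the sum of the terms of (V.5) with $m\ge3$. Then $[E_2]_2\le\Theta_0\mathcal M^2/\alpha^8$ under the hypothesis of part (i), and $[E_4]_4\le\mathfrak l\,\Theta_0\mathcal M^2/\alpha^{10}$ under that of part (ii).*

**Proof.** By symmetry take $n_1\le n_2$. Both numbers have the parity of $m$. For $m=3,4$, Lemmas IV.3.i and IV.4 give the following bounds, up to constants.

| $m$ | $n_1$ | Lemma IV.4 | $n=2$ | $n=4$ |
|---|---|---|---|---|
| 3 | 1 | (i) | $\Theta_0\mathfrak l^{-2}[w_4]_3[w_4]_3$ | $\Theta_0\mathfrak l^{-2}[w_4]_3[w_6]_5$ |
| 4 | 0 | (ii) | $\Theta_0\mathfrak l^{-3}[w_4]_3[w_6]_5$ | $\Theta_0\mathfrak l^{-3}[w_4]_3[w_8]_7$ |
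| 4 | 2 | (iii) | does not occur | $\Theta_0\mathfrak l^{-1}[w_6]_5\max_{h\ge h_*}(h\mathfrak l)^{-2}[w_6]_{5,h}$ |

In the first two rows the first vertex has four legs, so its sectors are allowed, and both kernels are bounded by their largest entries. By (V.4), every entry in the table obeys the stated bound.

For $m\ge5$ use Lemma IV.3.ii. After division by $(m-5)!$, the coefficient in (V.5) is at most $(m+4)^{10}$. For $n=2$, the product of seminorms is at most $[\cdot]_5[\cdot]_1$. For $n=4$, it is at most $[\cdot]_5[\cdot]_3$ if $n_1\le1$, and $[\cdot]_7[\cdot]_1$ if $n_1=2$. By (V.4), these terms sum to at most
$$\mathfrak l^{1+n/2}\mathcal M^2\sum_{m\ge5}\mathrm{const}^m(m+4)^{10}\alpha^{-2m-n}.$$
Since $\mathfrak l^2\le M\epsilon\le M\Theta_0$, this suffices for large $\alpha_0$. ∎

Equation (V.6) also generates iterated bubbles that change channel. The next lemma shows that these belong to the remainder. Let
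$$T=\sum_{\ell\ge0}(-12)^\ell\,w_4\circ(P\circ w_4)^\ell,\qquad L=T-w_4,$$
where $w_4=w_4(0)$. Then
$$\dot T=-12\,T\circ\dot P\circ T,\qquad L=-12\,w_4\circ P\circ T=-12\,T\circ P\circ w_4.$$
The kernel $L$ is antisymmetric in its first pair and in its second pair of arguments, and symmetric under exchange of the pairs. Hence
$$3\,\mathrm{Ant}\,L=L+L^\times,\qquad L^\times(1,2,3,4)=L(1,3,4,2)+L(1,4,2,3).$$

**Lemma V.4.** *Assume $j\epsilon\le\mathfrak l$. Then $[T]_1\le\mathcal M/\alpha^4$ and $[T]_4\le\mathfrak l\mathcal M/\alpha^4$. For every four legged kernel $f$,*
$$[L^\times\circ\dot P\circ f]_4+[f\circ\dot P\circ L^\times]_4\le\Theta_0\,\frac{\mathcal M^2}{\alpha^8}\,[f]_4 .$$

**Proof.** Each term of $P=\tau C\otimes(C+D)+D_\tau\otimes\tau C$ and of $\dot P$ contains a line $C$. For $Q=P$ or $\dot P$, Lemma IV.3.i with $\omega\le1$ therefore gives
$$[f\circ Q\circ f']_1\le\mathrm{const}[f]_1[f']_1,\qquad
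[f\circ Q\circ f']_4\le\mathrm{const}\min\{[f]_1[f']_4,\,[f]_4[f']_1\}.\tag{V.7}$$
Summing a geometric series gives the bounds on $T$.

In each term of $L^\times\circ\dot P\circ f$, each of the two pairs of arguments of $L$ has one external leg and one leg joined to $f$. One of these joining lines is $C$ and the other is $D_\tau$. Of the two factorizations of $L$, choose the one in which $w_4$ carries the line $D_\tau$.

The line $C$ then joins $T$ to $f$, and produces a six legged kernel $g=T\star_1f$. By Lemmas IV.3.i and III.1.i,
$$[g]_6\le\mathrm{const}[T]_4[f]_4.$$
The rung $w_4$ has one external leg. It is joined to $g$ by three lines, namely $D_\tau$ and the two lines of $P$, and one of these is $C$. By Lemmas IV.3.i and IV.4.i, the term is at most
$$\mathrm{const}\,\Theta_0\mathfrak l^{-2}[w_4]_4[T]_4[f]_4\le\Theta_0\mathcal M^2\alpha^{-8}[f]_4 .$$
The product in the other order is treated in the same way. ∎

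**Proof of Theorem V.1.** For (V.2), observe that $N_j^\sharp(g)\le N_j(g)+N_j^\sharp(g(0,\psi))$ for every $g$. Take $g=w'-\frac12\phi JCJ\phi-w$. Bound the first term by (II.3), and the second by Theorem II.5 and Lemma II.6.

If $\Theta=\mathfrak l$, then (V.1) and (V.3) follow from Theorem II.4. So assume that $\Theta=\Theta_0\le\mathfrak l$, which implies $j\epsilon\le\mathfrak l$.

We use the following fact twice. If $Y\le\mathcal M$ and $Y\le A+A'Y$, with $A'=\mathcal M/\alpha^2$, then $Y\le A/(1-A')$. This follows by iteration, since $A'_0<1$. Only those coefficients matter below which all coefficients of $N$ are finite.

Put $Y_2=\sup_\tau[w_2(\tau)]_2$. Apart from (V.6), every term of (V.5) with $n\le4$ and $m\le2$ has a vertex $w_2(\tau)$. By Lemma IV.3.i and (V.4), such a term is at most $Y_2\mathcal M/\alpha^2$ if $n=2$, and at most $Y_2\mathfrak l\mathcal M/\alpha^4$ if $n=4$. Since $w_2(0)=0$, Lemma V.3 gives
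$$Y_2\le\Theta\frac{\mathcal M^2}{\alpha^8}+\frac{\mathcal M}{\alpha^2}Y_2,\qquad\text{and hence}\qquad Y_2\le\Theta\frac{\mathcal M^2}{\alpha^8}.$$
As $[w_2']_1\le\mathrm{const}\,Y_2$ and $\mathfrak c\ge M^j$, this proves (V.1).

For (V.3), put $R(\tau)=w_4(\tau)-w_4-3\,\mathrm{Ant}\,L$. At $\tau=0$ the bubble $P$ vanishes, and at $\tau=1$ it is $C\otimes C+C\otimes D+D\otimes C$. So $R(0)=0$ and $R(1)=R$. Moreover,
$$w_4(\tau)=T+L^\times+R(\tau),\qquad \partial_\tau(3\,\mathrm{Ant}\,L)=-36\,\mathrm{Ant}(T\circ\dot P\circ T).$$
Subtracting the last identity from (V.5) and using (V.6),
$$\dot R=-36\,\mathrm{Ant}\Big[(L^\times+R(\tau))\circ\dot P\circ w_4(\tau)+T\circ\dot P\circ(L^\times+R(\tau))\Big]+E_4+E',$$
where $E'$ collects the terms with $m\le2$ and a vertex $w_2(\tau)$.

We have just seen that $[E']_4\le\mathfrak l\,\Theta\mathcal M^3/\alpha^{12}$. Lemma V.4 gives the same bound for the terms containing $L^\times$. Lemma V.3 bounds $E_4$, and (V.7) bounds the terms containing $R(\tau)$. Hence $Y_4=\sup_\tau[R(\tau)]_4$ obeys
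$$Y_4\le\mathfrak l\,\Theta\frac{\mathcal M^2}{\alpha^{10}}+\frac{\mathcal M}{\alpha^4}Y_4,\qquad\text{and hence}\qquad Y_4\le\mathfrak l\,\Theta\frac{\mathcal M^2}{\alpha^{10}}.$$
Finally, $[R]_3\le\mathrm{const}\,Y_4$ and $\mathfrak c\,\mathsf b^2\ge B\mathfrak l$. This proves (V.3). ∎

## VI. Lower Bounds

In this section $M\ge4$, $u=0$, $X=0$, all $\rho_{m;n}=1$, and $\alpha\ge\alpha_0$ is fixed. We consider only constant coefficients in $t$. The letter $c$ denotes small positive constants that do not depend on $j$ or $\Sigma$.

**Theorem VI.1.** *Let $j$ be large.*

i) *If (V.1) or (V.3) holds for $v=0$ and all admissible $w$, with a number $\Theta'$ in place of $\Theta$, then $\Theta'\ge c\min\{\mathfrak l,j\epsilon\}$.*

ii) *If one of them holds in this way for all $v$ permitted by Hypothesis II.3, then also $\Theta'\ge c\sqrt{\mathfrak l\epsilon}$.*

iii) *If (V.3) holds for $v=0$ with $\Theta'$ in place of $\Theta$ and with $N_j$ in place of $N_j^\sharp$, then $\Theta'\ge c\,\mathfrak l$.*

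**Proof.** Apply the assumed estimate to $\lambda_1w^{(1)}+\lambda_2w^{(2)}$, where $w^{(1)},w^{(2)}$ have bounded norms. By Cauchy's formula, each second order Taylor coefficient in $\lambda_1,\lambda_2$ obeys the same estimate, up to a constant. It therefore suffices to bound such coefficients from below. They are sums of two vertex graphs with lines $C+D$, minus the same graphs with lines $D$. We shall use that an $L^1$ norm dominates every value of the Fourier transform.

*Test fields.* Let $\zeta$ be a smooth function with values in $[0,1]$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$\zeta_y(k)=\zeta\Big(\frac{100M(k_0-y)}{\epsilon}\Big)\,\zeta\Big(\frac{100M\,e(\mathbf k)}{\epsilon}\Big).$$
Let $a_s,b_s,z_s$ be the field in sector $s$, filtered by $\zeta_y\chi_s$ with $y=\epsilon,\ \epsilon/M,\ -\epsilon$ respectively. Their conjugate fields are filtered in the same way. These filters have bounded $L^1$ norms, by [FKTo3, Proposition XIII.1 and Lemma XIII.2].

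Fields of different types do not contract with each other. On $a$ lines $D=0$, and on $b$ lines $C=0$. For $v=0$, the nonzero propagator on either type of line has modulus comparable to $1/\epsilon$ and argument within $\frac1{50}$ of $-\frac\pi2$. So an integral of at most four such propagators against a nonnegative function has no significant cancellation.

Fix a sector $s^*$. Let $b$ and $z$ be the sums of $b_s$ and $z_s$ over $s^*$ and its two neighbours.

Suppose $U(x)$ is a sum of $O(1/\mathfrak l)$ local quartic monomials in the test fields, with boundedly many for each quadruple of sectors. By Lemma III.1.i and Corollary III.2, $\int U\,dx$ has bounded $N_j$ and $N_j^\sharp$.

*Part (i) for the two point function.* Put $\Lambda'=\min\{\mathfrak l/\epsilon,\frac14\log\frac1\epsilon\}$ and
$$\Gamma=\big\{(\theta_1,\theta_2):\ \sqrt\epsilon\le\theta_1\le\sqrt\epsilon\,\exp\Lambda',\ \ 0\le\theta_2\le c\epsilon/\theta_1\big\}.$$
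This set has area $c\epsilon\Lambda'$. It meets at most $\mathrm{const}(1/\mathfrak l+\epsilon\Lambda'/\mathfrak l^2)\le\mathrm{const}/\mathfrak l$ cells of side $\mathfrak l$.

Let $k^*=(\epsilon,\mathbf p(0))$. Let $k_1,k_2$ lie over $\mathbf p(\theta_1),\mathbf p(\theta_2)$, with $(\theta_1,\theta_2)\in\Gamma$, and with $|k_0-\epsilon|$ and $|e|$ at most $c\epsilon$. By (III.1), $|g|\le\mathrm{const}\,\theta_1\theta_2$. So, for small $c$, the function $\zeta_\epsilon$ equals one at $k^*,k_1,k_2$ and $k_1+k_2-k^*$.

Let $\mathcal S$ be the set of all permutations of quadruples of sectors whose extensions contain four such momenta. It has $O(1/\mathfrak l)$ elements. Set
$$U=\sum_{\mathbf s\in\mathcal S}\bar a_{s_1\uparrow}\bar a_{s_2\downarrow}a_{s_3\downarrow}a_{s_4\uparrow}.$$
The symmetry of $\mathcal S$ makes $U$ spin independent.

For a given external spin there is one second order two point graph. It has three lines $C$. Its vertex functions are nonnegative, and equal one on the momenta just described. Its value at $k^*$ therefore has modulus at least
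$$c\,\epsilon^{-3}\,\epsilon^4\,|\Gamma|\ge c\,\epsilon\min\{\mathfrak l,j\epsilon\}.$$

*Part (ii) for the two point function.* Take
$$U=\Big(\sum_{s,\sigma}\bar a_{s\sigma}a_{s\sigma}\Big)\Big(\sum_\sigma\bar b_\sigma b_\sigma\Big).$$
Choose at least $c\,\mathfrak l/\epsilon$ disjoint balls of radius $c\epsilon$ in $s^*\cap\{\zeta_{\epsilon/M}=1\}$. Let $\gamma_n$ be a smooth function with values in $[0,1]$, supported in the $n$-th ball and equal to one on the concentric ball of half the radius. For any choice of signs put
$$\gamma=\tfrac14\sum_n\pm\gamma_n,\qquad\check v=\frac{\gamma}{1+\gamma}(ik_0-e).$$
Then $|\check v|\le\frac13|ik_0-e|$, and $D=(1+\gamma)/(ik_0-e)$ on $b$ lines.

Let $f$ be the part of the second order two point kernel with external legs $b$. It involves boundedly many pairs of sectors. It is selected by a smooth cutoff in $k_0/\epsilon$, an operation that is bounded on $L^1$. Its graph consists of one $b$ line and a bubble $\Pi$ of two $a$ lines. Hence
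$$f=f_0+\sum_n\pm f_n,$$
with $f_0$ and the $f_n$ independent of the signs.

For transfer momenta of size at most $c\epsilon$, the bubble is an integral of $C\cdot C$ against a nonnegative function that is bounded below on a set of volume $c\epsilon^2$. So $|\Pi|\ge c$ there, with nearly constant argument. Evaluating at the centre of the $n$-th ball gives $\|f_n\|_1\ge c\,\epsilon^3\epsilon^{-1}$.

Average over the signs, and use the inequalities of Khintchine and Minkowski:
$$\mathbb E\|f\|_1\ge\mathbb E\Big\|\sum_n\pm f_n\Big\|_1\ge c\Big\|\Big(\sum_n|f_n|^2\Big)^{1/2}\Big\|_1\ge c\Big(\sum_n\|f_n\|_1^2\Big)^{1/2}\ge c\,\epsilon\sqrt{\mathfrak l\epsilon}.$$
Some choice of signs therefore gives the claim.

*Parts (i) and (ii) for the four point function.* With either $U$ above, set
$$w^{(1)}=\int U\,dx,\qquad w^{(2)}=\epsilon^{-1}\int U\sum_\sigma\bar z_\sigma z_\sigma\,dx .$$
The kernel of $w^{(2)}$ has $O(1/\mathfrak l)$ nonzero entries, each with $\langle\cdot\rangle\le\mathrm{const}\,\mathfrak l^2$. Of any five legs, at least three belong to $U$. By Lemma III.1, at most $\mathrm{const}\,h^2$ entries contribute to a sum in $|\cdot|_{5,h}$, when $h=1$ or $h\ge h_*$. So $N_j^\sharp(w^{(2)};64\alpha)$ is bounded.

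The ladders do not contribute to the coefficient of $\lambda_1\lambda_2$ in $R$. In this coefficient the legs $z$ are external. Fourier transform in these two legs, and give them the same momentum, at which their filter is one. This does not increase the $L^1$ norm. The result is, up to a numerical factor, $\epsilon^{-1}$ times the second order two point kernel of $w^{(1)}$. The lower bounds just proved concern boundedly many external sectors, so they give the claims for $|R|_{3,\Sigma}$.

*Part (iii).* Take
$$U=\sum_s\bar a_{s\uparrow}\bar a_{s\downarrow}a_{s\downarrow}a_{s\uparrow},\qquad
w^{(1)}=\int U\,dx,\qquad
w^{(2)}=\frac1{\epsilon^2\mathfrak l}\int U\,\bar z_\uparrow\bar z_\downarrow z_\downarrow z_\uparrow\,dx .$$
The kernel of $w^{(2)}$ has $O(1/\mathfrak l)$ nonzero entries, each with $\langle\cdot\rangle\le\mathrm{const}\,\mathfrak l^2$. Fixing five legs fixes $s$. So $N_j(w^{(2)};64\alpha)$ is bounded.

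In the coefficient of $\lambda_1\lambda_2$ in $R$, the four legs $z$ are external and the two copies of $U$ are fully contracted. Give the four external legs a common momentum at which their filter is one.

For each $s$, let three loop momenta range over a box of size $c\epsilon\times c\epsilon\times c\,\mathfrak l$ at the centre of $s$, with $k_0$ near $\epsilon$. Since $\mathfrak l^2\le M\epsilon$, for small $c$ all four momenta lie where $\zeta_\epsilon\chi_s=1$. The remaining contributions have nearly the same argument. There are at least $c/\mathfrak l$ sectors, so the modulus of the coefficient is at least
$$c\cdot\frac1{\epsilon^2\mathfrak l}\cdot\frac1{\mathfrak l}\cdot(\epsilon^2\mathfrak l)^3\,\epsilon^{-4}=c\,\mathfrak l .\qquad∎$$

**Remark VI.2.** If $F$ contains a straight segment, the example in part (i) can be built on it with $\Gamma=[0,c]\times[0,c\,\mathfrak l]$, because $g$ vanishes there. It then gives $\Theta'\ge c\,\mathfrak l$ in (V.1). So some condition on the shape of $F$ is necessary for any improvement of Theorem II.4.

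## References

[BGM] G. Benfatto, A. Giuliani, V. Mastropietro, *Fermi liquid behavior in the 2D Hubbard model at low temperatures*, Ann. Henri Poincaré 7 (2006); cond-mat/0507686.

[C] A. Córdoba, *The Kakeya maximal function and the spherical summation multipliers*, Amer. J. Math. 99 (1977).

[DR] M. Disertori, V. Rivasseau, *Interacting Fermi liquid in two dimensions at finite temperature, Part II: Renormalization*, Commun. Math. Phys. 215 (2000); cond-mat/9907131.

[FKTf2] J. Feldman, H. Knörrer, E. Trubowitz, *A two dimensional Fermi liquid, Part 2: Convergence*, Commun. Math. Phys. 247 (2004).

[FKTo1], [FKTo3], [FKTo4] J. Feldman, H. Knörrer, E. Trubowitz, *Single scale analysis of many fermion systems*, Part 1: Insulators (math-ph/0209040), Part 3: Sectorized norms (math-ph/0209042), Part 4: Sector counting, Rev. Math. Phys. 15 (2003).

[FKTr1], [FKTr2] J. Feldman, H. Knörrer, E. Trubowitz, *Convergence of perturbation expansions in fermionic models*, Part 1: Nonperturbative bounds (math-ph/0209045), Part 2: Overlapping loops (math-ph/0209046), Commun. Math. Phys. 247 (2004).

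[FMRT] J. Feldman, J. Magnen, V. Rivasseau, E. Trubowitz, *An infinite volume expansion for many fermion Green's functions*, Helv. Phys. Acta 65 (1992).

[FST2] J. Feldman, M. Salmhofer, E. Trubowitz, *Perturbation theory around non-nested Fermi surfaces II. Regularity of the moving Fermi surface: RPA contributions*, Comm. Pure Appl. Math. 51 (1998); cond-mat/9701073.

[FST3] J. Feldman, M. Salmhofer, E. Trubowitz, *Regularity of interacting nonspherical Fermi surfaces: the full self-energy*, Comm. Pure Appl. Math. 52 (1999); cond-mat/9705272.

[S] M. Salmhofer, *Continuous renormalization for fermions and Fermi liquid theory*, Commun. Math. Phys. 194 (1998); cond-mat/9706188.

## Notation

| Symbol | Meaning | Reference |
|---|---|---|
| $\epsilon$, $\mathfrak l$ | $M^{-j}$, sector length | §II |
| $\lvert\cdot\rvert_{p,h}$ | one sector fixed, $p-1$ restricted to sets of size $h$ | Definition II.1 |
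| $h_*$, $N_j$, $N_j^\sharp$ | threshold set size, original and refined norms | Definition II.2 |
| $\mathsf b$, $\mathfrak c$ | integral and contraction constants | Definition II.2, (II.2) |
| $R$ | non-ladder part of the change of the four point kernel | before Theorem II.4 |
| $\angle\mathbf s$ | largest angle between normals | §III |
| $K$, $\omega$ | local $L^1$ size of $D$, transversality factor | §IV |
| $\langle\cdot\rangle$, $[\cdot]_{p,h}$, $\star_m$ | normalized seminorms, contraction with $m$ lines | before Lemma IV.3 |
| $\Theta$ | volume improvement factor | Theorem V.1 |
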